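# Tracy–Widom radii and Gaussian global modes in an off-lattice radial growth model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study off-lattice clusters that grow around a disc by nucleation and lateral spreading of concentric layers, with rates fixed per unit of Euclidean length. The interface is closed and its law is rotation invariant. We prove that the radius distribution converges, with all its cumulants, to the Tracy–Widom distribution of the Gaussian unitary ensemble, and that the angular correlations are those of the Airy₂ process. The radius histogram of a single cluster has the same limit almost surely. We also prove that the mean radius and the centre of mass are Gaussian on the scale $t^{1/6}$, with variances fixed by the integrated Airy₂ covariance. The scaling picture found numerically for radial Eden clusters thus becomes a theorem for this family of models.

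---

Interfaces driven by local random rules often lose the memory of those rules at large scales. In one dimension, the standard description of this behaviour is the Kardar–Parisi–Zhang (KPZ) equation [1],

$$\partial_t h=\nu\,\partial_x^2h+\tfrac{\lambda}{2}(\partial_xh)^2+\text{white noise}.$$

Prähofer and Spohn [2] conjectured that curved interfaces in this class obey

$$R\simeq Vt+(\Gamma t)^{1/3}\chi,\qquad \Gamma=A^2\lambda/2. \tag{1}$$

Here $V$ is the growth speed and $A$ is the amplitude of the local roughness. The variable $\chi$ has the Tracy–Widom distribution $F_{\rm GUE}$ of the Gaussian unitary ensemble (GUE) [3].

Equation (1) has been derived for the polynuclear growth (PNG) droplet [2,4], the single step model [5] and the KPZ equation itself [6]. The spatial fluctuations of the droplet converge to the Airy₂ process $\mathcal A_2$ [7], and its space-time fluctuations converge to the directed landscape $\mathcal L$ [8,9]. All these systems grow along one fixed axis over an open substrate. None of them is a closed cluster in the plane.

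For closed clusters, the evidence comes from experiments and simulations. Takeuchi and Sano [10] measured the GUE distribution in turbulent liquid crystals. Alves, Oliveira and Ferreira [11] found the distribution, its first four cumulants and the Airy₂ covariance in isotropic Eden models. Later simulations covered another off-lattice Eden model [12], enlarging substrates [13] and cones [14]. Scaling arguments also predict that the mean radius and the centre of mass fluctuate as $t^{1/6}$ [15,16].

Published theorems for rotation invariant growth are much weaker. For first-passage percolation, the recent variance bound is $t^{1-\epsilon}$ [17,18], and no limit law is obtained there. We know of no published proof of (1) for a closed, rotation invariant cluster with homogeneous local rules. In this Letter we give one for a layered model, including all cumulants and the Airy₂ correlations. We then obtain the limit laws of quantities that involve the whole circumference. The closest result on this second point is the central limit theorem for spatial averages of the Airy₂ process itself [19].

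The model is the PNG rule applied to a disc of radius $r_0$. Layer $k\ge1$ is the annulus between radii $r_{k-1}$ and $r_k=r_0+k\xi$. Nuclei of layer $k$ appear on the exposed part of layer $k-1$ (the seed, if $k=1$) at rate $\rho_k$ per unit length. Each nucleus spreads along its layer in both directions at speed $v_k$, and islands merge when they meet. Lengths in layer $k$ are measured on the circle of radius $r_k$.

The basic case has constant $\rho_k=\rho$ and $v_k=v$. To allow curvature corrections, we assume only that the rates are positive, that

$$\rho_k=\rho+O(1/k),\qquad v_k=v+O(1/k),\qquad \rho,v>0,$$

and that $v_k/r_k$ is non-increasing, which excludes overhangs. The angular rates depend on the random height of the interface, and we know of no exact solution.

Let $R(\theta,t)$ be the radius in direction $\theta$, and set

$$V=\xi\sqrt{2\rho v},\qquad A=\frac{\xi V}{v},\qquad \lambda=\frac{v^2}{V},\qquad \Gamma=\frac{A^2\lambda}{2},$$

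$$q_t(\theta)=\frac{R(\theta,t)-Vt}{(\Gamma t)^{1/3}},\qquad \theta_t=\frac{2(\Gamma t)^{2/3}}{AVt}.$$

We write $g_2(u)$ for the covariance of $\mathcal A_2(0)$ and $\mathcal A_2(u)$.

**Theorem 1.** *As $t\to\infty$, the process $u\mapsto q_t(u\theta_t)$ converges to $\mathcal A_2$ in finite-dimensional distributions, together with all joint moments. In particular, the law and every cumulant of $q_t(\theta)$ converge to those of $\chi$, and*

$$(\Gamma t)^{-2/3}\,{\rm Cov}\big(R(0,t),R(u\theta_t,t)\big)\to g_2(u).$$

*More generally, jointly for finitely many $u\in\mathbb R$ and $\sigma>0$, and with all moments,*

$$\frac{R(u\theta_t,\sigma t)-V\sigma t}{(\Gamma t)^{1/3}}\to\mathcal L(0,0;\sigma u,\sigma)+\sigma u^2 .$$

**Theorem 2.** *Almost surely, as $t\to\infty$,*

$$\sup_x\Big|\frac1{2\pi}\int_0^{2\pi}\mathbf 1\{q_t(\theta)\le x\}\,d\theta-F_{\rm GUE}(x)\Big|\to0 .$$

**Theorem 3.** *Let $S=\frac{2\Gamma^{4/3}}{AV}\int_{\mathbb R}g_2(u)\,du$. Then $0<S<\infty$, and for every Lipschitz function $f$ on the circle,*

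$$t^{-1/6}\int_0^{2\pi}f(\theta)\,[R(\theta,t)-\langle R\rangle]\,d\theta\ \to\ \mathcal N\Big(0,\ S\int_0^{2\pi}f^2\,d\theta\Big)$$

*in law, with convergence of the variance. In particular, the angular mean of the radius has variance $(1+o(1))St^{1/3}/2\pi$. The centre of mass of the cluster, divided by $t^{1/6}$, converges in law to a pair of independent centred Gaussians of variance $S/\pi$.*

We start the proofs by passing to reduced variables. We use the time $s=Vt/2\xi$, the angle $\phi=V\theta/v$ on a circle of length $\ell=2\pi V/v$, and the height $H=(R-r_0)/\xi$. Layer $k$ then has step speed $a_k$ and nucleation rate $b_k$, with

$$a_k=2/k+O(k^{-2}),\qquad b_k=k+O(1),\qquad a_{k+1}\le a_k. \tag{2}$$

The observation time is $s=n$. Since $\Gamma t=\xi^3n$, we have

$$q_t(u\theta_t)=n^{-1/3}\big[H(un^{-1/3},n)-2n\big]+O(n^{-1/3}).$$

If $H$ were exactly $2s$, the step speed would be $1/s$ and the nucleation rate $2s$. This is the solvable PNG droplet in hyperbolic coordinates [7,20]. However, $H-2s$ is of order $s^{1/3}$, which changes each rate by a relative amount $s^{-2/3}$. Accumulated over the growth, either change moves the height by $s^{1/3}$, the very size of the effect under study.

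The two changes have opposite signs. We cancel them with a random angular coordinate that follows the arc length of the interface (Lemma 6). Deterministic changes of variables for expanding systems were used in [21]. Ours has to depend on the growing cluster.

Below, times and layer numbers are $O(n)$ unless stated otherwise. An event holds *with overwhelming probability* (w.o.p.) if its complement has probability $O(n^{-p})$ for every $p$. We write $X\prec Y$, or $X=O_\prec(Y)$, if $|X|\le n^\eta Y$ w.o.p. for every $\eta>0$. Such bounds hold simultaneously for all space-time points in the stated range. The letters $C,c$ denote positive constants, and $y_\pm=\max(\pm y,0)$.

We first collect what is needed about the solvable model. Let $|\epsilon|\le1/4$. An *$\epsilon$-path* is a curve $\gamma(s)$ with $|\gamma'|\le(1+\epsilon)/s$. Let $P_\epsilon$ be a Poisson process of intensity $2(1+\epsilon)s\,d\phi\,ds$ on $\mathbb R\times(0,\infty)$. For $z=(\phi,s)$ and $z'=(\phi',s')$, let $L_\epsilon(z,z')$ be the largest number of its points on an $\epsilon$-path from $z$ to $z'$, not counting $z$.

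The coordinates $x_\pm=(1+\epsilon)s\,e^{\pm\phi/(1+\epsilon)}$ turn $P_\epsilon$ into a unit Poisson process in a quadrant, and $\epsilon$-paths into up-right paths. With $h=s'-s$ and $\Delta=\phi'-\phi$, the rectangle spanned by $z$ and $z'$ has area

$$d_\epsilon(z,z')^2=(1+\epsilon)^2\Big[h^2-4ss'\sinh^2\frac{\Delta}{2(1+\epsilon)}\Big]. \tag{3}$$

An $\epsilon$-path joins the two points exactly when this expression is non-negative. When $z$ is the corner of the quadrant we write $L_\epsilon(z')$, and then $d_\epsilon=(1+\epsilon)s'$. We abbreviate $L=L_0$. We use three published facts.

*(P1) Tails* [4,9]. For a rectangle of area $d^2\ge1$ and $y\ge0$,

$$\mathbb P(L\ge2d+yd^{1/3})\le Ce^{-cy},\qquad \mathbb P(L\le2d-yd^{1/3})\le Ce^{-cy^3}.$$

*(P2) Scaling limit* [9]. Jointly for finitely many $(u,\sigma)$,

$$n^{-1/3}\big[L(un^{-1/3},\sigma n)-2\sigma n\big]\to\mathcal L(0,0;\sigma u,\sigma)+\sigma u^2$$

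in law. This is the locally uniform convergence of Poisson last passage percolation, written in our coordinates. For $\sigma=1$ the limit is $\mathcal A_2(u)$.

*(P3) Determinantal structure* [20, Theorems 2.3 and 3.3]. $L(\phi,n)$ is the first row $\mu_1$ of a random partition $\mu(\phi)$, which is stationary in $\phi$. The sets $\{\mu_i(\phi)-i+\frac12\}$ form a determinantal process with kernel

$$K(\phi,x;\phi',x')=\pm\sum_{a\in\{1/2,3/2,\dots\}}e^{-a|\phi-\phi'|}J_{x\pm a}(2n)J_{x'\pm a}(2n).$$

Here $J$ is the Bessel function, and the upper sign applies when $\phi\ge\phi'$.

Any rectangle with coordinates $x_\pm=O(n)$ lies between two rectangles of the grid of mesh $1/n$, the inner one possibly empty, whose areas differ by $O(1)$. A union bound over the grid and (P1) therefore give, for all connected pairs in this region,

$$L_\epsilon(z,z')=2d_\epsilon(z,z')+O_\prec\big((1+h)^{1/3}\big). \tag{4}$$

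From (3) we also have $2d_\epsilon\le2(1+\epsilon)h-ss'\Delta^2/2h$. This yields the usual curvature argument for straightness [22]. If $s<s'\le2s$ and $|\epsilon|\prec s^{-2/3}$, then

$$2d_\epsilon\ge2h-O_\prec(s^{1/3})\quad\Longrightarrow\quad ss'\Delta^2\prec hs^{1/3},\quad |\Delta|\prec s^{-1/3}. \tag{5}$$

**Lemma 1.** *(i) For bounded $\phi$, a maximizing path for $L_\epsilon(\phi,s')$ satisfies $|\gamma(s)-\phi|\prec s^{-1/3}$ for $n^{1/3}\le s\le s'$.*

*(ii) For $1\le u\le n^{1/3}$,*

$$n^{-2/3}\big|{\rm Cov}\big(L(0,n),L(un^{-1/3},n)\big)\big|\le Cu^{-3/2}.$$

*Proof.* (i) By rescaling, take $\epsilon=0$. For points $z,z''$ of the path at times $s<s''\le2s$, eq. (4) gives

$$L(z,z'')=L(z'')-L(z)=2(s''-s)+O_\prec(s^{1/3}).$$

By (4) again, the hypothesis of (5) holds. Summing its conclusion over dyadic time intervals proves (i).

(ii) We use a block determinant, as Widom did for the Airy process [23]. For integer $\nu$,

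$$|J_\nu(2n)|\le Cn^{-1/3}\min\big\{1,\ e^{-(\nu-2n)n^{-1/3}}\big\}.$$

Both bounds come from $J_\nu(2n)=\oint e^{n(w-1/w)}w^{-\nu-1}dw/2\pi i$. The first is van der Corput's lemma on $|w|=1$. The second follows by taking absolute values on $|w|=\exp(n^{-1/3})$. Hence, for $k=2n+yn^{1/3}$,

$$\varrho(k):=\sum_{\nu>k}J_\nu(2n)^2\le Cn^{-1/3}(1+y_-)e^{-y_+}.$$

Fix $y_1,y_2$, and put $k_i=\lfloor2n+y_in^{1/3}\rfloor$ and $\bar y=\max(0,-y_1,-y_2)$. Restrict $K$ to $x>k_1$ at angle $0$ and to $x>k_2$ at angle $\phi=un^{-1/3}$. Split it into its diagonal blocks $K_{\rm d}$ and its off-diagonal blocks $K_{\rm o}$. Summing the trace norms of the rank-one terms gives

$$\|K_{\rm d}\|_1\le\sum_{i,a}\varrho(k_i+a)\le C(1+\bar y)^2,$$

$$\|K_{\rm o}\|_1\le2\sum_ae^{-a\phi}\max_i\varrho(k_i-a)\le C(1+\bar y)/u .$$

The function $D(\zeta)=\det(1-K_{\rm d}-\zeta K_{\rm o})$ is entire. It is even, as one sees by conjugating with ${\rm diag}(1,-1)$. On $|\zeta|\le u$ it is bounded by $e^{C(1+\bar y)^2}$. The Schwarz lemma then gives

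$$|D(1)-D(0)|\le2u^{-2}e^{C(1+\bar y)^2}.$$

By (P3), $D(1)-D(0)$ is the covariance of the indicators of $\{L(0,n)\le k_1\}$ and $\{L(\phi,n)\le k_2\}$. By (P1), its modulus is also at most $C\exp\{-c\sum_i[(y_i)_-^3+(y_i)_+]\}$.

The geometric mean of the two bounds, with weights $3/4$ and $1/4$, is $u^{-3/2}$ times a fixed integrable function of $(y_1,y_2)$. Integrating over $y_1,y_2$ gives the normalized covariance, by Hoeffding's identity. ∎

We now construct the radial model in a way that allows it to be restarted. Let $\Pi_k$ be independent Poisson processes of intensity $b_k$, whose points $(\psi,\omega)$ consist of an angle and a delay $\omega>0$. For a starting level $j\ge0$, set $\tau_j^{(j)}\equiv j/2$ and

$$\tau_k^{(j)}(\phi)=\min_{(\psi,\omega)\in\Pi_k}\big[\tau_{k-1}^{(j)}(\psi)+\omega+|\phi-\psi|/a_k\big],\qquad k>j, \tag{6}$$

where distances are taken on the circle. This is the time at which layer $k$ covers $\phi$. Put $H^{(j)}(\phi,s)=\max\{k:\tau^{(j)}_k(\phi)\le s\}$ for $s\ge j/2$. The original model is $H=H^{(0)}$. We drop the superscript when only one $j$ is involved.

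Each $\tau_k$ is $1/a_k$-Lipschitz, and $\tau_k>\tau_{k-1}$ because $a_k\le a_{k-1}$. Given the earlier layers, the points $(\psi,\tau_{k-1}(\psi)+\omega)$ form a Poisson process of intensity $b_k$ above the graph of $\tau_{k-1}$. Those lying on the graph of $\tau_k$ are the *nucleations*.

Adding independent points below the graph of $\tau_{k-1}$ gives independent homogeneous Poisson processes, one per layer, which drive $H$ by the stated growth rule. In their filtration, the nucleations have predictable intensity $b_{H(\phi,s-)+1}$. Their total rate is at most $C(1+\max H)$, so there is no explosion.

The recursion (6) is monotone and commutes with the addition of constants. Therefore, for $j\le j'\le k$,

$$\sup_\phi|\tau_k^{(j)}-\tau_k^{(j')}|\le\sup_\phi|\tau_{j'}^{(j)}-j'/2|. \tag{7}$$

**Lemma 2.** *(i) Every space-time point is reached from time $j/2$ by an "ancestral path" with $|\gamma'|\le a_H$, along which $H$ changes only by unit jumps at nucleations. This path visits the angles $\psi$ of a minimizing sequence in (6).*

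*(ii) Along any Lipschitz path with $|\gamma'|\le a_{H+1}$, the height is non-decreasing, and it jumps at every nucleation on the path.*

*Proof.* (i) Let $H(\phi,s)=k>j$, and take a minimizer $(\psi,\omega)$ in (6). Consider the segment of speed $a_k$ from $(\psi,\tau_{k-1}(\psi)+\omega)$ to $(\phi,\tau_k(\phi))$. By the Lipschitz property it lies on the graph of $\tau_k$. So it starts at a nucleation, and $H=k$ along it.

The path follows this segment and then waits at $\phi$ until time $s$. Before the segment it waits at $\psi$ from time $\tau_{k-1}(\psi)$. Repeat the construction for the earlier layers.

(ii) Put $p_k(s)=s-\tau_k(\gamma(s))$. On the open set where $p_{k-1}>0$ we have $|\gamma'|\le a_k$, so $p_k$ is non-decreasing there. This set contains $\{p_k\ge0\}$. Hence $p_k$ cannot become negative once it has reached zero, and $H$ is non-decreasing.

A nucleation of layer $k$ is almost surely a local minimum of $\tau_k$. So $p_k<0$ just before the path meets it, and $H$ jumps there. ∎

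To compare nucleations with the processes $P_\epsilon$, we use Poisson embedding [24]. Let a point process $N$ have predictable intensity $\Lambda(\phi,s)$. Give each point an independent uniform mark in $[0,\Lambda]$. Add those points of an independent unit Poisson process in (angle, time, mark) whose mark exceeds $\Lambda$.

The resulting marked process has Lebesgue measure as compensator, and a point process with such a deterministic compensator is Poisson [25]. Define $P_\epsilon$ by keeping the marks below $2(1+\epsilon)s$. For $\epsilon>0$ we then have $P_{-\epsilon}\subset P_0\subset P_\epsilon$ everywhere, and

$$P_{-\epsilon}\subset N\subset P_\epsilon\quad\text{on the set where }|\Lambda/2s-1|\le\epsilon. \tag{8}$$

Set $c_0=\min(1/4,\ell/20)$. Angles along paths are lifted to $\mathbb R$.

**Lemma 3.** *Fix $\delta>0$. Let $s_*\ge\max(j/2,n^\delta)$ and $s_*^{-2/3}\le\epsilon\le1/4$. Consider points $z,z'$ with $s_*\le s<s'\le(1+c_0)s_*$ such that $|H(\psi,\sigma)-2\sigma|\le\epsilon\sigma$ for all $\psi$ and all $\sigma\in[s_*,s']$. If a $(-\epsilon)$-path joins them, then*

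$$H(z')-H(z)\ge2d_{-\epsilon}(z,z')-O_\prec\big((1+h)^{1/3}\big). \tag{9}$$

*If they lie on a common ancestral path, then an $\epsilon$-path joins them and*

$$H(z')-H(z)\le2d_{\epsilon}(z,z')+O_\prec\big((1+h)^{1/3}\big). \tag{10}$$

*Proof.* By (2), the quantities $\sigma a_H$, $\sigma a_{H+1}$ and $b_{H+1}/2\sigma$ lie in $[1-\epsilon,1+\epsilon]$ during $[s_*,s']$. Lemma 2 and (8), applied on the circle, bound the increment of $H$ below by $L_{-\epsilon}(z,z')$ in the first case and above by $L_\epsilon(z,z')$ in the second.

During this time an $\epsilon$-path moves by at most $\ell/10$. All paths ending at $z'$ thus stay in one of four fixed arcs of length $\ell/2$. On each arc the Poisson processes are restrictions of those on the line, so (4) applies. ∎

The next lemma shows that the cluster is round up to the KPZ scale. A direct bootstrap over the whole growth would not close, because of the feedback described above. We therefore restart the model on geometric scales.

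**Lemma 4.** *For $0\le j\le k$ and $s\ge j/2$,*

$$\tau_k^{(j)}(\phi)-k/2\prec(1+k)^{1/3},\qquad H^{(j)}(\phi,s)-2s\prec(1+s)^{1/3}. \tag{11}$$

*Proof.* Fix a small $\delta>0$ and $0<\eta<\delta/3$. First let $s_*=j/2\ge n^\delta$, and take $\epsilon=n^\eta s_*^{-2/3}$. At time $s_*$ we have $H\equiv2s_*$.

Let $s^*$ be the infimum of the times at which $\sup_\phi|H-2s|>\epsilon s$. For $s<\min(s^*,(1+c_0)s_*)$, apply (9) with $\Delta=0$, and apply (10) along an ancestral path. This gives, w.o.p.,

$$|H(\phi,s)-2s|\le2\epsilon c_0s_*+O_\prec(s_*^{1/3})\le\tfrac34\epsilon s .$$

The maximum and the minimum of $H$ are step functions of time with unit jumps, and $\epsilon s_*\to\infty$. Hence $s^*\ge(1+c_0)s_*$ w.o.p. Inverting the bound on $H$ gives $|\tau_k^{(j)}-k/2|\le2\epsilon s_*$ for $j\le k\le(1+c_0/2)j$.

For larger $k$, use (7) along a sequence of levels with ratio about $1+c_0/2$. The errors form a geometric series with sum $O(n^\eta k^{1/3})$.

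It remains to treat the levels below $2n^\delta+1$. If $\omega_i^*$ is the smallest delay in $\Pi_i$, then

$$0\le\tau_k^{(j)}-j/2\le\sum_{j<i\le k}(\omega_i^*+\ell/a_i).$$

The $\omega^*_i$ are exponential with rates bounded below, so these levels add $O_\prec(n^{2\delta})$ through (7). Since $\delta$ and $\eta$ are arbitrary, the first bound in (11) follows. The second is its inverse. ∎

Applying Lemma 4 with $k$ in place of $n$ gives $\mathbb P(H^{(j)}(\phi,s)\ge k)\le C_pk^{-p}$ for $k\ge3s$ and every $p$. Thus exceptional events contribute negligibly to moments, and our $\prec$ bounds on heights are also moment bounds.

Part (ii) of the next lemma is a quantitative form of the slow decorrelation known for the solvable PNG model [26].

**Lemma 5.** *(i) An ancestral path of $H^{(j)}$ ending at angle $\phi$ satisfies $|\gamma(s)-\phi|\prec s^{-1/3}$ for $s\ge\max(j/2,n^{1/3})$.*

*(ii) Let $s\ge n^{1/2}$ and $s^{-7/8}\le\kappa\le s^{-1/10}$. For $(1-\kappa)s\le\sigma\le s$,*

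$$H(\phi,s)-H(\phi,\sigma)-2(s-\sigma)\prec s^{1/3}\kappa^{1/4}. \tag{12}$$

*Proof.* Cover the time range by $O(\log n)$ intervals $[s_*,(1+c_0)s_*]$, so that any two times with ratio at most $1+c_0/3$ lie in one of them. By (11), the hypothesis of Lemma 3 holds w.o.p. in each interval with $\epsilon=n^\eta s_*^{-2/3}$. As $\eta$ is arbitrary, we may treat $\epsilon$ as $O_\prec(s^{-2/3})$.

For two points of an ancestral path in one interval, (10) and (11) give the hypothesis of (5). Summing over geometric scales proves (i).

The lower bound in (12) is (9) with $\Delta=0$. For the upper bound put $h=s\kappa^{3/4}$. Let $z=(\phi-\Delta,s-h)$ lie on an ancestral path of $(\phi,s)$, and put $X=s(s-h)\Delta^2$. By (5),

$$X/h^2\prec s^{1/3}/h\le s^{-1/96},\qquad \Delta^2\prec s^{-2/3}.$$

Let $h_\sigma=\sigma-(s-h)$, which lies in $[h/2,h]$. Expanding (3) gives

$$d_{\pm\epsilon}\big(z,(\phi,\sigma)\big)^2=h_\sigma^2-X+O\big(\epsilon h^2+\kappa X+\Delta^2X\big).$$

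This is positive and of order $h^2$, so

$$d_{\pm\epsilon}\big(z,(\phi,\sigma)\big)=\sqrt{h_\sigma^2-X}+O_\prec(s^{1/3}\kappa^{1/4}).$$

Subtract (9) for the pair $z,(\phi,\sigma)$ from (10) for the pair $z,(\phi,s)$. Since $h^{1/3}=s^{1/3}\kappa^{1/4}$, we obtain

$$H(\phi,s)-H(\phi,\sigma)\le2\sqrt{h^2-X}-2\sqrt{h_\sigma^2-X}+O_\prec(s^{1/3}\kappa^{1/4}).$$

The difference of the square roots is $(s-\sigma)\,[1+O(X/h^2)]$. Finally, $(s-\sigma)X/h^2\prec\kappa s^{4/3}/h=s^{1/3}\kappa^{1/4}$. ∎

We can now couple the radial model to the solvable one with an error below $n^{1/3}$.

**Lemma 6.** *For every $C_1>1$ and $\eta>0$, and all large $n$, there is a coupling of $H$ and $L$ such that*

$$\langle|H(\phi,s)-L(\phi,s)|\rangle\le n^{4/13+2\eta}\qquad\text{for }|\phi|\le n^{-4/13},\quad n/C_1\le s\le C_1n .$$

*Proof.* We may take $\eta$ small. Set

$$B=n^{4/13},\qquad s_0=B^3,\qquad W=n^\eta/B,\qquad \epsilon=n^\eta B/n .$$

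In the window $|\phi|\le W$, $s_0\le s\le C_1n$, define

$$G(\phi,s)=\frac{H(\phi,s)+1}{2s},\qquad m(\phi,s)=\frac1W\int_{se^{-W}}^sG(\phi,\sigma)\frac{d\sigma}\sigma,\qquad Y(\phi,s)=\int_0^\phi m(\psi,s)\,d\psi .$$

The function $Y$ is continuously differentiable and strictly increasing in $\phi$. It depends only on the past, so it is predictable. We use $y=Y(\phi,s)$ as the new angle.

Let $\Theta$ be the supremum of $|G(\phi,s)-G(\phi,\sigma)|$ over the window and over $se^{-W}\le\sigma\le s$. By (11), and by (12) with $\kappa=W$,

$$\Theta\prec s_0^{-2/3}W^{1/4}=n^{-3\eta/4}\epsilon .$$

The definitions give

$$|m-G|\le\Theta,\qquad |s\,\partial_sY|=\frac1W\Big|\int_0^\phi\big[G(\psi,s)-G(\psi,se^{-W})\big]d\psi\Big|\le\Theta .$$

By (11), we also have $|Y-\phi|\prec Ws_0^{-2/3}=n^\eta/s_0$, so $|Y-\phi|\le\epsilon/2$ w.o.p.

By (2), $b_{H+1}/2s=G+O(1/s)$, while $sa_H$ and $sa_{H+1}$ both equal $1/G+O(1/s)$. Hence, w.o.p. and uniformly in the window,

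$$\frac{b_{H+1}}{2sm}=1+o(\epsilon),\qquad sm\,a_H=1+o(\epsilon),\qquad sm\,a_{H+1}=1+o(\epsilon),\qquad s\,\partial_sY=o(\epsilon). \tag{13}$$

This is the cancellation announced above.

Map the nucleations in the window by $(\phi,s)\mapsto(Y(\phi,s),s)$. Because the map is predictable, the image process has predictable intensity $b_{H(\phi,s-)+1}/m$ on the image of the window, and zero elsewhere. Poisson embedding on $\mathbb R\times(0,\infty)$ defines $P_{-\epsilon}\subset P_0\subset P_\epsilon$. By (13), the inclusions (8) hold w.o.p. throughout the image of the window.

A path $\gamma$ is mapped to a path with velocity $y'=m\gamma'+\partial_sY$. So (13) also shows that ancestral paths in the window become $\epsilon$-paths. Conversely, $(-\epsilon)$-paths in $|y|\le W/2$ pull back to paths with $|\gamma'|\le a_{H+1}$.

Fix $(\phi,s)$ as in the statement. By Lemma 5(i), its ancestral path stays in $|\gamma|\le W/4$ after time $s_0$, w.o.p. Let $z$ be its point at time $s_0$, and let $\hat z$ be the image of $z$. The image path ends at $(Y(\phi,s),s)$, and it can be continued as an $\epsilon$-path to $(\phi,se^\epsilon)$. By Lemma 2(i) and superadditivity,

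$$H(\phi,s)\le H(z)+L_\epsilon(\phi,se^\epsilon)-L_\epsilon(\hat z)\le L_\epsilon(\phi,se^\epsilon)+O_\prec(B).$$

The last step uses (4) and (11) at time $s_0$.

For the opposite bound, take a maximizing path for $L_{-\epsilon}(\phi,se^{-\epsilon})$ and continue it as a $(-\epsilon)$-path to $(Y(\phi,s),s)$. By Lemma 1(i), it stays in $|y|\le W/2$ after time $s_0$, w.o.p. Before that time it collects at most $2s_0+O_\prec(B)$ points, by (4).

Pull back the later part of this path. It starts at height at least $2s_0-O_\prec(B)$, and every point of $P_{-\epsilon}$ on it is a nucleation. Lemma 2(ii) gives

$$H(\phi,s)\ge L_{-\epsilon}(\phi,se^{-\epsilon})-O_\prec(B).$$

The variable $L(\phi,s)$ also lies between $L_{-\epsilon}(\phi,se^{-\epsilon})$ and $L_\epsilon(\phi,se^\epsilon)$. These two bounds are passage times of rectangles with areas $d_\pm^2$, where $d_\pm=(1\pm\epsilon)e^{\pm\epsilon}s$.

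Keeping each Poisson point with probability $(d_-/d_+)^2$ shows that the mean of the lower bound is at least $(d_-/d_+)^2$ times the mean of the upper bound. The two means thus differ by $O(\epsilon n)=O(n^\eta B)$, and the lemma follows. ∎

*Proof of Theorem 1.* Since $1/3-4/13=1/39$, Lemma 6 and (P2) give the convergence in law. For $p\ge1$, the Cauchy–Schwarz inequality gives

$$\langle|H-L|^p\rangle\le\langle|H-L|\rangle^{1/2}\,\langle|H-L|^{2p-1}\rangle^{1/2}.$$

By Lemma 6, (4) and (11), the right side is $o(n^{p/3})$. All moments of $n^{-1/3}(L-2s)$ are bounded by (P1). Hence the same holds for $H$, and all joint moments converge. ∎

We turn to the whole circumference. The last lemma separates the contributions of the different stages of the growth. From now on all heights are taken at time $n$ unless a time is shown.

**Lemma 7.** *Let $n^{3/8}\le j\le n$ and $\eta>0$.*

*(i) $H(\phi)-H^{(j)}(\phi)\prec j^{1/3}$.*

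*(ii) There is a stationary field $\tilde H^{(j)}$, with $0\le\tilde H^{(j)}\le H^{(j)}$, that equals $H^{(j)}$ on the whole circle w.o.p. Its value at $\phi$ depends only on the points of the $\Pi_k$ within angle $n^\eta j^{-1/3}$ of $\phi$.*

*Proof.* (i) Let $T=n^{\eta'}j^{1/3}$ with $\eta'>0$ small. By (7) and (11), w.o.p. $|\tau^{(0)}_k-\tau_k^{(j)}|\le T$ for all $k\ge j$. Therefore

$$H(\phi,n-T)\le H^{(j)}(\phi,n)\le H(\phi,n+T).$$

By (12), the outer terms differ by $4T+O_\prec(n^{1/12}T^{1/4})$. This is $O_\prec(T)$ because $T\ge n^{1/8}$, and $\eta'$ is arbitrary.

(ii) Define $\tilde H^{(j)}(\phi)$ by running (6) with only the points in the stated arc. This can only increase the covering times. By Lemmas 2(i) and 5(i), w.o.p. a minimizing sequence for the top layer at $\phi$ lies in that arc. So the height is unchanged. ∎

For the remaining proofs, fix $j_*=\lfloor n^{1-3/200}\rfloor$ and write $\tilde H=\tilde H^{(j_*)}$, with $\eta$ small. Then $H-\tilde H\prec n^{1/3-1/200}$. The restrictions of $\tilde H$ to arcs separated by at least

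$$\Delta_*=3n^\eta j_*^{-1/3}\asymp n^{-1/3+1/200+\eta}$$

are independent.

*Proof of Theorem 2.* Divide the circle into an even number of equal arcs, of length of order $n^{-1/4}$. The integrals of $\mathbf 1\{\tilde H\le2n+xn^{1/3}\}$ over the even arcs are independent, and so are those over the odd arcs. By Hoeffding's inequality, the angular average deviates from its mean by more than any fixed amount with probability $O(e^{-cn^{1/4}})$. By Theorem 1, the mean tends to $F_{\rm GUE}(x)$.

The bound on $H-\tilde H$, the continuity of $F_{\rm GUE}$ and the Borel–Cantelli lemma give almost sure convergence for $H$, along integer $n$ and for all rational $x$. Monotonicity of $H$ in time extends this to real $n$. Monotonicity in $x$ makes it uniform. ∎

*Proof of Theorem 3.* Put $I_2=\int g_2$. By (P1) and (P2), the normalized covariance in Lemma 1(ii) converges to $g_2(u)$. Its modulus is at most $C(1+|u|)^{-3/2}$, so $I_2<\infty$. It is non-negative by the Harris inequality, because $L$ is increasing in the Poisson points. Since $g_2$ is continuous and $g_2(0)>0$, we have $I_2>0$.

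We first show that the early growth is negligible. If $f_0$ is bounded and supported in an arc of length $w\le\ell$, then

$${\rm Var}\int f_0\,(H-\tilde H)\,d\phi\prec w\,j_*^{1/3}+w^2n^{1/4}. \tag{14}$$

To see this, write $H-H^{(j_*)}$ as a telescoping sum over the levels obtained by halving $j_*$ repeatedly, down to a level of order $n^{3/8}$. By Lemma 7, the term at level $j$ is $O_\prec(j^{1/3})$. Its covariances are $O(n^{-p})$ beyond the angle $4n^{\eta'}j^{-1/3}$, for any $\eta'>0$. Its integral against $f_0$ therefore has variance $O_\prec(wj^{1/3})$. The final remainder is $O_\prec(n^{1/8})$ pointwise. Adding the standard deviations proves (14).

Next divide the circle into $M=\lceil n^{1/3-1/50}\rceil$ arcs of length $w=\ell/M$. Then $wn^{1/3}\asymp n^{1/50}$, and $wn^{4/13}$ tends to zero as a power of $n$. By stationarity, Lemma 1(ii) and dominated convergence,

$${\rm Var}\int_0^wL(\phi,n)\,d\phi=(I_2+o(1))\,wn^{1/3}. \tag{15}$$

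By Lemma 6, (4) and (11), the covariances of $H$ and of $L$ on $[0,w]$ differ by $O(n^{1/3+4/13+3\eta})$. Multiplied by $w^2$, this is $o(wn^{1/3})$ for small $\eta$. So (15) holds for $H$, and by (14) it holds for $\tilde H$.

We now use Bernstein's blocking method. Remove a gap of length $\Delta_*$ from the right end of each arc. The integral of $\tilde H$ over a gap has variance

$$O_\prec(\Delta_*^2n^{2/3})=O_\prec(n^{1/100+2\eta}),$$

which is $o(wn^{1/3})$. These integrals are independent, so all the gaps together, with bounded weights, contribute a variance $o(n^{1/3})$.

The centred integrals $X_1,\dots,X_M$ over the shortened arcs are independent and identically distributed. They satisfy

$$\langle X_i^2\rangle=(I_2+o(1))\,wn^{1/3},\qquad \langle X_i^4\rangle\prec n^{4/50}.$$

Replacing $f$ by its value $f_i$ at one point of each arc costs $O_\prec(wn^{1/3})=o(n^{1/6})$, since $f$ is Lipschitz. Together with (14) for $w=\ell$, this gives

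$$\int f\,(H-\langle H\rangle)\,d\phi=\sum_{i=1}^Mf_iX_i+o(n^{1/6})\quad\text{in mean square}.$$

Since $Mn^{4/50}$ is smaller than $n^{2/3}$ by a power of $n$, Lyapunov's theorem applies. After division by $n^{1/6}$, the sum converges to a centred Gaussian of variance $I_2\int f^2d\phi$, and its variance converges too.

In the original variables, the variance is

$$\xi^2(v/V)\,I_2\,n^{1/3}\int f^2d\theta=St^{1/3}\int f^2d\theta .$$

The choice $f=1/2\pi$ gives the statement on the mean radius.

Finally, identify the plane with $\mathbb C$ and put $\delta R=R-\langle R\rangle\prec n^{1/3}$. The centre of mass is

$$\frac23\,\frac{\int R^3e^{i\theta}d\theta}{\int R^2d\theta}=\frac1\pi\int\delta R\,e^{i\theta}d\theta+O_\prec(n^{-1/3}).$$

Applying the limit theorem to all linear combinations of $\cos\theta$ and $\sin\theta$ completes the proof. ∎

To summarize, concentric polynuclear growth has GUE radius fluctuations, convergent cumulants and Airy₂ correlations. These are the three features measured in [11]. They do not depend on the seed radius or on curvature corrections of order $1/R$ to the rates. A single large cluster already displays the GUE distribution, while its global modes are Gaussian, with the exponent $1/6$ predicted in [15,16] and an explicit amplitude. The proofs use nothing about $\ell$ except that it is positive. Theorems 1 and 2 therefore also hold on cones, in agreement with the simulations of [14].

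We add a remark on the scope of these results. The terraces of our model stay parallel to the boundary of the seed, so the growth speed of a tilted piece of surface need not equal $V$. Accordingly, $\lambda$ and $V$ coincide only when $v=2\rho\xi^2$. In that case Theorem 1 has exactly the form fitted in [11], where one constant plays both roles.

We have not proved (1) for the Eden models themselves, for which we have no solvable model to compare with. The error in Lemma 6 is also too large to resolve the $t^{-1/3}$ shift of the mean reported in [10,11]. For the layered clusters studied here, the Prähofer–Spohn conjecture holds with no unproved assumption.
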